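# Identifying Influential Nodes in Interaction Networks from the Optimal Number of Samples: Outgoing Transfer Entropy by Pruning and Filtering

Claude

*Autonomous unpublished manuscript*

## Abstract

The outgoing transfer entropy (OutTE) of a node measures its influence on the rest of a network. Lee proposed to estimate it from the significantly interacting partners of the node alone. I show that this scheme can miss the hub even with unlimited data, and I give an estimator that is provably optimal. Consider a Markov network of $N$ nodes with a fixed alphabet, bounded in-degree, out-degree at most $d$ and decorrelation time $\tau$. The estimator runs in polynomial time and finds every OutTE to accuracy $\varepsilon$ from $O((\tau/\varepsilon^2+d/\varepsilon)\ln N)$ time steps. It needs no lower bound on coupling strengths or transition probabilities, and it need not recover the graph. When three inputs per node are allowed, no method can identify a hub that leads by $\varepsilon$ from fewer steps, up to a constant factor. Incoming transfer entropy (InTE) behaves very differently: even in rapidly mixing networks, its estimation takes $\Theta(N\ln N)$ steps.

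## I. Introduction

Records of microbial communities, genes or neurons often contain more variables than time points. A basic question about such a record is which component drives the others most strongly, and how long the record must be to answer it.

For stationary time series $X$ and $Y$ with entire pasts $X_-$ and $Y_-$, the transfer entropy [1] is

$$
\mathrm{TE}_{X\to Y}\equiv H(Y(t)\mid Y_-)-H(Y(t)\mid X_-,Y_-). \tag{1}
$$

I use natural logarithms throughout. Lee [2] ranks nodes by $\mathrm{OutTE}(X)\equiv\mathrm{TE}_{X\to\rm rest}$ and $\mathrm{InTE}(X)\equiv\mathrm{TE}_{{\rm rest}\to X}$. The latter is also known as collective transfer entropy [3]. The node with the largest OutTE is called the hub. Direct counting fails when the rest of the system is large, so Lee first infers a graph with the algorithm of Ref. [4] and keeps only the nodes linked to $X$. His computations also replace the entire past by the previous time step; I call the resulting quantities *one-step* OutTE and InTE. The evidence for this method is numerical.

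Finite-sample guarantees are known for transfer entropy and the closely related directed information in other settings (see Ref. [5] for a survey). Jiao et al. [6] treat a fixed pair of processes. Quinn et al. [7] treat all small groups of nodes in a network, assuming that each group is itself Markovian; estimates can be biased when this fails [8]. Zheng and Lamperski [9] treat Gaussian processes, with an error that grows polynomially with the dimension. Santana and Ferreira [10] prove concentration of plug-in estimates for chains with unbounded memory. For OutTE the target has $N-1$ components and is generally not Markovian of any finite order. I know of no earlier guarantee for it with far fewer samples than nodes, and of no matching lower bound.

In this work, I determine the number of time steps needed to find the hub, up to a constant factor, jointly in $N$, $d$, $\tau$ and $\varepsilon$. The starting point is that, once the other trajectories are given, a single node is a small hidden Markov chain observed through its children. Its OutTE can therefore be evaluated by a filter, and no table over the joint state of its children is needed.

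Several ingredients come from earlier work. Transfer entropy was expressed as a log-likelihood ratio in Ref. [11]. Deriving the reduced model from a fitted full model is established practice for linear Granger causality [12], and Ref. [13] computes transfer entropy in a known model by summing over hidden paths. My upper bounds use the likelihood-ratio inequality of minimum description length theory [14], Birch's device of revealing a hidden state [15], and repeated halving in the manner of Hammersley [16]. The lower bounds use mixture arguments of the kind applied to sparse quadratic functionals [17], and the observation that a deterministic source looks random until its contexts repeat [18].

Section II specifies the networks and shows why pruning alone fails. Section III gives the estimator and its error, and Section IV shows that it is optimal. Section V treats InTE and one-step OutTE, and Section VI concludes. The proofs are in the appendices.

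## II. Estimation problem of outgoing transfer entropy

Let $Z(t)=(Z_1(t),\dots,Z_N(t))$ be a Markov chain in which each of $N\ge2$ nodes has $q\ge2$ states, and

$$
P(Z(t)=z'\mid Z(t-1)=z)=\prod_{j=1}^N p_j(z'_j\mid z). \tag{2}
$$

The rule $p_j$ depends on $z$ only through a set $\mathrm{Pa}(j)$ of at most $k$ parents, which may include $j$ itself. The children of node $i$ form the set $C_i=\{j\ne i:i\in\mathrm{Pa}(j)\}$, and its out-degree is $d_i=|C_i|$. The graph and the rules are unknown, and we observe $Z(0),\dots,Z(T)$. Deterministic rules, such as the exclusive OR of Ref. [2], are allowed.

For a stationary chain with law $\mu$, let $\rho(s)$ be the largest correlation between a function of $Z(0)$ and a function of $Z(s)$. It is the norm of the $s$-step transition operator on the mean-zero functions in $L^2(\mu)$, and it does not increase with $s$. The *decorrelation time* $\tau$ is the smallest $s\ge1$ with $\rho(s)\le1/2$.

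For a union of independent subsystems, $\rho(s)$ is the largest of their individual values [19], so $\tau$ need not grow with $N$. Interpolation between the $L^1$ and $L^\infty$ operator norms also gives

$$
\rho(s)\le2\max_z\|P^s(z,\cdot)-\mu\|_{\rm TV}^{1/2}. \tag{3}
$$

Hence $\tau$ is at most four times the usual total-variation mixing time.

To see the difficulty, let $X,W_1,\dots,W_d$ and $S$ be fair signs $\pm1$, redrawn independently at each step, with $d\ge2$. Let $R_0,\dots,R_d$ be signs whose conditional means are

$$
\mathbb E[R_j(t)\mid Z(t-1)]=\beta X(t-1)W_j(t-1)\quad(j\ge1),\qquad
\mathbb E[R_0(t)\mid Z(t-1)]=\tfrac{\beta}{2}S(t-1),
$$

where $0<\beta<1$. Write $\phi(\beta)$ for $\ln2$ minus the entropy of a sign with mean $\beta$. This function is convex and satisfies $\beta^2/2\le\phi(\beta)\le\beta^2$.

Then $\mathrm{OutTE}(S)=\phi(\beta/2)$ and $\mathrm{OutTE}(W_j)=\phi(\beta)$. The value $\mathrm{OutTE}(X)$ is the information about a fair sign in $d$ independent noisy copies. It exceeds $\phi(\beta)$ and tends to $\ln2$ as $d$ grows, so $X$ is the hub.

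Now suppose that pruning finds the exact graph and that the data are unlimited. Once the $W_j$ are discarded, $R_1,\dots,R_d$ are fair signs independent of $X$, so the pruned OutTE of $X$ is zero. The same holds for each $W_j$, whereas $S$ keeps its value. Pruning thus selects $S$, the weakest of the nodes with any influence, whatever length of history is used.

Restoring the $W_j$ removes this error but brings back the problem of dimension. With probability at least $1-T^22^{-d-1}$, the vector $(W_1,\dots,W_d)$ never repeats during the record. Both empirical conditional entropies in Eq. (1) then vanish, and the estimate is again zero. Counting therefore needs at least of order $2^{d/2}$ steps here. The method below needs $O(d\ln N)$.

## III. The method for optimal estimation of outgoing transfer entropy

Choose a failure probability $0<\delta<1$, and set

$$
K\equiv(N+1)^k(T+1)^{q^{k+1}},\qquad \lambda\equiv\ln(4NK/\delta).
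$$

To estimate the OutTE of node $i$, write $X=Z_i$ and let $Y$ denote all the other nodes.

**Fitting.** For each node $j$ and each set $J$ of at most $k$ nodes, form the table $\hat p_{j,J}$ of empirical frequencies of $Z_j(t)$ given $Z_J(t-1)$. Rows that are never observed are made uniform. The log-likelihood of this table is

$$
\ell_j(J)\equiv\sum_{t=1}^T\ln\hat p_{j,J}(Z_j(t)\mid Z_J(t-1)).
$$

Let $J_j$ maximize $\ell_j$, and write $\hat p_j=\hat p_{j,J_j}$. Let $J_j^i$ maximize $\ell_j$ among the sets that exclude $i$.

**Pruning.** Keep the nodes whose best fit deteriorates when $i$ is excluded:

$$
\hat C_i\equiv\{j\ne i:\ \ell_j(J_j)-\ell_j(J_j^i)>\lambda\}.
$$

**Filtering.** For each possible state $x$ of node $i$, define

$$
f_t(x)\equiv\prod_{j\in\hat C_i}\hat p_j(Z_j(t)\mid x,Y(t-1)).
$$

Let $\pi_0$ be concentrated on $X(0)$, and iterate

$$
\nu_t=\sum_x\pi_{t-1}(x)f_t(x),\qquad
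\pi_t(x')=\frac1{\nu_t}\sum_x\pi_{t-1}(x)f_t(x)\,\hat p_i(x'\mid x,Y(t-1)).
$$

The estimate is

$$
\widehat{\mathrm{OutTE}}_i\equiv\frac1T\sum_{t=1}^T\ln\frac{f_t(X(t-1))}{\nu_t}. \tag{4}
$$

Every observed transition has positive empirical frequency, so $\pi_t(X(t))>0$ and Eq. (4) is finite. The other parents of each child enter through $f_t$, which repairs the failure in Section II.

For fixed $k$ and $q$, fitting costs $O(N^{k+1}T)$ operations. A node $j$ can belong to $\hat C_i$ only if $i\in J_j$, so all $N$ filters together cost $O(NT)$. Neither $d_i$ nor $\tau$ has to be known.

I first compare the estimate with what an observer who knew the true dynamics would compute from the same record. Define

$$
G(s,t)\equiv\sum_{t'=s+1}^{t}\ln P(Y(t')\mid Z(t'-1))-\ln P(Y(s+1),\dots,Y(t)\mid Z(s)). \tag{5}
$$

I write $G_i$ when the source is node $i$. The ratio $G_i(0,T)/T$ is the time average of the local transfer entropy along the observed path.

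**Theorem 1.** *For any network of the form (2) and any initial state, with probability at least $1-\delta$, every node $i$ satisfies $\hat C_i\subseteq C_i$ and*

$$
-\frac{(2d_i+1)\lambda}{T}\le\widehat{\mathrm{OutTE}}_i-\frac{G_i(0,T)}{T}\le\frac{(|\hat C_i|+1)\lambda}{T}.
$$

This statement, proved in Appendix A, requires neither stationarity nor mixing. The errors in the fitted tables contribute only at order $1/T$, up to logarithms. The upper limit can be computed from the data.

For a stationary chain, the path average is close to the OutTE itself (Appendix B), which gives the main result.

**Theorem 2.** *Let the network be stationary with decorrelation time $\tau$, and let $T\ge u\equiv\ln(5N/\delta)$. With probability at least $1-2\delta$, every node $i$ satisfies*

$$
\bigl|\widehat{\mathrm{OutTE}}_i-\mathrm{OutTE}(Z_i)\bigr|\le40\ln(2q)\sqrt{\frac{\tau u}{T}}+\frac{(2d_i+1)\lambda}{T}. \tag{6}
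$$

Fix $k$, $q$ and $\delta$, and let $d=\max(1,\max_i d_i)$. The term $\ln(T+1)$ in $\lambda$ does not affect the order of Eq. (6). If $T\le N^4$, it is at most $5\ln N$. Otherwise $d\le T^{1/4}$, so that $d\ln(T+1)/T=O(T^{-1/2})$. Thus, for $0<\varepsilon\le1$ and a constant $C=C(k,q,\delta)$, all errors are below $\varepsilon/2$ when

$$
T\ge C\left(\frac{\tau}{\varepsilon^2}+\frac d\varepsilon\right)\ln N. \tag{7}
$$

If the hub leads every other node by $\varepsilon$, it then has the largest estimate.

## IV. Optimality of the method

Both terms in Eq. (7) are necessary, even if we only want to name the hub and have unlimited computing power.

**Theorem 3.** *There are absolute constants $c>0$ and $N_0$ with the following property. Let $N\ge N_0$, $0<\varepsilon\le2^{-13}$, and let $1\le d\le N$ and $\tau\ge1$ be integers. Suppose that*

$$
1\le T\le c\left(\frac{\tau}{\varepsilon^2}+\frac d\varepsilon\right)\ln N.
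$$

*For every procedure that selects a node from the record, there is a stationary binary network with in-degrees at most $3$, out-degrees at most $d$ and decorrelation time at most $\tau$ in which the hub leads every other node by at least $\varepsilon$, and the procedure misses it with probability at least $1/3$.*

The proof is in Appendix C. The first term arises when influence is switched on and off by slowly varying nodes. The second arises when the influence of the hub is spread over $d$ weak links, none of which can be detected.

An accurate estimate of all OutTE values identifies the hub. For fixed $k\ge3$ and $q\ge2$, Eq. (7) therefore gives the optimal order for both estimation and hub identification.

## V. Incoming transfer entropy and the one-step approximation

One might expect InTE to be easier, since its target is a single node. One might also expect one-step OutTE to be easier, since it uses less history. Both are in fact much harder.

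**Theorem 4.** *(a) There is an absolute constant $c>0$ such that the following holds for large $N$ and $T\le cN\ln N$. For every estimator of the InTE of a specified node, there is a stationary network with $k=3$, $q=8$, out-degrees at most $\log_2N$ and $\tau=O(\ln N)$ in which the error exceeds $(\ln2)/3$ with probability at least $1/3$. The same holds for one-step OutTE.*

*(b) For fixed $k$, $q$, accuracy and confidence, $T=O((N+\tau)\ln N)$ steps suffice to estimate the InTE of all nodes of a stationary network.*

The proof is in Appendix D. On the networks in part (a), Theorem 2 finds every OutTE to fixed accuracy from $O(\ln^2N)$ steps.

The difference lies in what must be summed out. OutTE requires summing over the trajectory of one node. InTE requires the entropy rate of one node, which involves a sum over the trajectories of the other $N-1$. One-step OutTE requires the stationary law of a node given the simultaneous state of all the others, and this law can depend on rules throughout the network.

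One-step InTE involves at most $k+2$ variables once the parents are known, and I make no new claim about it.

## VI. Conclusion

I have shown that the hub of a Markov network with bounded in-degree can be found from $O((\tau/\varepsilon^2+d/\varepsilon)\ln N)$ time steps, and that this order is optimal for $k\ge3$. The estimator keeps Lee's idea of pruning, but applies it to the factors of a likelihood and then filters over the entire past. Keeping the entire past matters, because one-step OutTE can require of order $N\ln N$ steps. For InTE, this larger order is both necessary and sufficient in rapidly mixing networks.

The results assume that every node is observed, that the dynamics has the form (2), and that a bound $k$ is known. The cost of fitting grows as $N^{k+1}$, and the InTE estimator of Appendix D takes exponential time. The constants are conservative, so the bounds are not informative for a record as short as the 226 days analyzed in Ref. [2]. I have not tested the method numerically.

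## Appendix A: Proof of the error bound along the observed path

All probabilities here are conditioned on $Z(0)$. Without a time argument, $X$, $Y$ and $Z$ denote trajectories over $1,\dots,T$.

If $V$ has law $P$, and $Q\ge0$ has total mass at most one, then $\mathbb E[Q(V)/P(V)]\le1$. Hence

$$
\Pr\left[\ln\frac{Q(V)}{P(V)}>s\right]\le e^{-s}. \tag{A1}
$$

The same holds for conditional laws.

Let $\mathcal K$ be the fixed collection of all tables that the fitting step could produce. A table is determined by its set $J$ and at most $q^{k+1}$ counts between $0$ and $T$, so $|\mathcal K|\le K$. For a rule $r$, write $\ell_j(r)=\sum_t\ln r(Z_j(t)\mid Z(t-1))$, and put $\ell_j^*=\ell_j(p_j)$. Consider three events.

1. For all $j$ and all $r\in\mathcal K$, $\ell_j(r)\le\ell_j^*+\lambda$. Apply Eq. (A1) to the network in which $p_j$ is replaced by $r$. This event fails with probability at most $NKe^{-\lambda}=\delta/4$.

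2. For every $i$, and every network $Q$ obtained by giving the nodes of $C_i\cup\{i\}$ rules from $\mathcal K$, $\ln[Q(Y)/P(Y)]\le(d_i+1)\lambda$. This fails with probability at most $\sum_i(Ke^{-\lambda})^{d_i+1}\le\delta/4$.

3. For every $i$, every set $C$ of other nodes, and every choice of $r_j\in\mathcal K$ for $j\in C\cup\{i\}$, $\ln[Q_{C,r}(X\mid Y)/P(X\mid Y)]\le(|C|+1)\lambda$. Here $Q_{C,r}(x\mid y)$ is $\prod_t\prod_{j\in C\cup\{i\}}r_j(z_j(t)\mid z(t-1))$ normalized over $x$, or zero if this product vanishes for all $x$. This fails with probability at most $\sum_{m\ge0}(NKe^{-\lambda})^{m+1}\le\delta/3$.

All three hold with probability at least $1-\delta$, and I assume them from now on.

Empirical frequencies maximize the likelihood, so $\ell_j(J_j)\ge\ell_j(\mathrm{Pa}(j))\ge\ell_j^*$. If $i\notin\mathrm{Pa}(j)$, then also $\ell_j(J_j^i)\ge\ell_j^*$, and event 1 gives $\ell_j(J_j)-\ell_j(J_j^i)\le\lambda$. Thus $\hat C_i\subseteq C_i$.

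Fix $i$, and define a network $Q$ with rules

$$
r_j=\begin{cases}\hat p_j,& j\in\hat C_i\cup\{i\},\\ \hat p_{j,J_j^i},& j\in C_i\setminus\hat C_i,\\ p_j,&\text{otherwise}.\end{cases}
$$

By the pruning criterion, $\ell_j(r_j)\ge\ell_j^*-\lambda$ for every $j\in C_i$. Also, $\ell_i(r_i)\ge\ell_i^*$.

Only the factors belonging to $\hat C_i\cup\{i\}$ involve the trajectory of node $i$. The remaining factors are positive on the observed path and can be taken outside any sum over that trajectory. Therefore $Q(X\mid Y)=Q_{\hat C_i,r}(X\mid Y)$. The filter recursion gives

$$
\prod_t\nu_t=\sum_{x(1),\dots,x(T)}\ \prod_t f_t(x(t-1))\,\hat p_i(x(t)\mid x(t-1),Y(t-1)),
$$

with $x(0)=X(0)$. It follows that

$$
T\,\widehat{\mathrm{OutTE}}_i=\sum_{j\ne i}\ell_j(r_j)-\ln Q(Y),\qquad G_i(0,T)=\sum_{j\ne i}\ell_j^*-\ln P(Y).
$$

Since $\ln[Q(Z)/P(Z)]=\sum_j[\ell_j(r_j)-\ell_j^*]$, their difference has two expressions:

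$$
\begin{aligned}
T\,\widehat{\mathrm{OutTE}}_i-G_i(0,T)
&=\sum_{j\in C_i}[\ell_j(r_j)-\ell_j^*]-\ln\frac{Q(Y)}{P(Y)}\\
&=-[\ell_i(r_i)-\ell_i^*]+\ln\frac{Q(X\mid Y)}{P(X\mid Y)}.
\end{aligned}\tag{A2}
$$

The first is at least $-d_i\lambda-(d_i+1)\lambda$ by event 2. The second is at most $(|\hat C_i|+1)\lambda$ by event 3. This proves Theorem 1. ∎

## Appendix B: Concentration of the local transfer entropy

The first lemma applies to any division $Z=(X,Y)$ of the nodes, with $G$ as in Eq. (5). Note that $G(t,t+1)=0$.

**Lemma 1.** *Suppose that $X(t)$ takes $\kappa$ values.*

*(a) For $t_0<\dots<t_m$, the difference $D=G(t_0,t_m)-\sum_{l=1}^mG(t_{l-1},t_l)$ satisfies*

$$
\mathbb E[e^{D}\mid Z(t_0)]\le\kappa^{m-1},\qquad\mathbb E[e^{-D}\mid Z(t_0)]\le1.
$$

*(b) For a stationary chain, $0\le n\,\mathrm{TE}_{X\to Y}-\mathbb E\,G(0,n)\le\ln\kappa$. In particular, $\mathrm{TE}_{X\to Y}\le\ln\kappa$.*

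*Proof.* (a) Condition on $Z(t_0)$. Let $y=(y^{(1)},\dots,y^{(m)})$ be the path of $Y$ divided into blocks, and let $\xi_l$ be the value of $X(t_l)$ for $1\le l<m$. The Markov property gives $P(y,\xi)=V(y,\xi)U(y,\xi)$, where

$$
V=\prod_{l=1}^mP(y^{(l)}\mid z(t_{l-1})),\qquad U=\prod_{l=1}^{m-1}P(\xi_l\mid z(t_{l-1}),y^{(l)}).
$$

Undefined conditional probabilities are set to zero. Summing from the last block backward shows that $\sum_yV=1$ for each $\xi$, and $\sum_\xi U\le1$ for each $y$. Since $e^D=V/P(y)$,

$$
\mathbb E\,e^D\le\sum_{\xi,y}V=\kappa^{m-1},\qquad\mathbb E\,e^{-D}\le\sum_yP(y)\sum_\xi U\le1.
$$

(b) Write $Y_1^n=(Y(1),\dots,Y(n))$, and let $Y_{\le0}$ be the past through time zero. By the chain rule and the Markov property, the difference in question equals

$$
H(Y_1^n\mid Y_{\le0})-H(Y_1^n\mid X(0),Y_{\le0}).
$$

This is a conditional mutual information with $X(0)$, so it lies in $[0,\ln\kappa]$. The last claim is the case $n=1$. ∎

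I also use the Hoeffding inequality of Fan, Jiang and Sun [20]. For a stationary Markov chain $V_1,V_2,\dots$ whose transition operator has norm $\rho<1$ on mean-zero $L^2$ functions, and a function $g$ with values in $[0,b]$, it states that

$$
\mathbb E\exp\Bigl(\theta\sum_{l=1}^n[g(V_l)-\mathbb Eg]\Bigr)\le\exp\Bigl(\frac{1+\rho}{1-\rho}\,\frac{nb^2\theta^2}{8}\Bigr). \tag{B1}
$$

**Lemma 2.** *Let $Z$ be stationary, and let $F_l$ be a fixed function of $(Z((l-1)B),\dots,Z(lB))$ for $l=1,\dots,n$. Suppose that, given the first state of the block, $\mathbb E\,e^{F_l}\le\kappa$ and $\mathbb E\,e^{-F_l}\le1$, where $\kappa\ge2$. Put $b=\ln(2\kappa)$ and $\tau'=\lceil\tau/B\rceil$. For $v>0$, with probability at least $1-4e^{-v}$,*

$$
\Bigl|\sum_{l=1}^n(F_l-\mathbb EF_l)\Bigr|\le b\bigl(5\sqrt{\tau'nv}+2v\bigr).
$$

*Proof.* Let $g_l=g(Z((l-1)B))$ be the conditional mean of $F_l$ given the first state. Jensen's inequality gives $0\le g\le\ln\kappa$.

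The variables $M_l=(F_l-g_l)/b$ are martingale differences. Conditionally on the past, $\mathbb E\,e^{b|M_l|}\le2\kappa=e^b$. Since $b\ge1$, Jensen's inequality gives $\mathbb E\,e^{|M_l|}\le e$. For $|\theta|\le1$, the exponential series then yields

$$
\mathbb E\,e^{\theta M_l}\le1+\theta^2(e-1)\le e^{2\theta^2}.
$$

The Chernoff bound with $\theta=\min(1,\sqrt{v/(2n)})$ shows that $|\sum_lM_l|\le\sqrt{8nv}+2v$, except with probability $2e^{-v}$.

Next, divide the $g_l$ into $\tau'$ classes according to $l$ modulo $\tau'$. Each class samples $Z$ at spacing $\tau'B\ge\tau$, so Eq. (B1) applies with $\rho\le1/2$. Hölder's inequality over the classes gives

$$
\mathbb E\exp\Bigl(\theta\sum_l(g_l-\mathbb Eg_l)\Bigr)\le\exp(3\tau'nb^2\theta^2/8).
$$

Hence $|\sum_l(g_l-\mathbb Eg_l)|\le b\sqrt{3\tau'nv/2}$, except with probability $2e^{-v}$. Adding the two bounds proves the lemma. ∎

*Proof of Theorem 2.* Fix a node $i$, so that $\kappa=q$, and put $b=\ln(2q)$. Choose $B=2^L$ with $\sqrt{T/u}\le B<2\sqrt{T/u}$, and let $n=\lfloor T/B\rfloor$. Then $n+B\le3\sqrt{Tu}$.

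Divide the record into $n$ blocks of length $B$, followed by fewer than $B$ blocks of length one. Let $\Sigma$ be the sum of $G$ over the $n$ long blocks. Lemma 1(a) and Markov's inequality give

$$
|G(0,T)-\Sigma|\le(n+B)\ln q+u\le4b\sqrt{Tu}, \tag{B2}
$$

except with probability $2e^{-u}$. Lemma 1(b) gives

$$
|\mathbb E\Sigma-T\,\mathrm{OutTE}(Z_i)|\le(n+B)\ln q\le3b\sqrt{Tu}. \tag{B3}
$$

Now halve each long block repeatedly until only unit blocks remain. Since $G$ vanishes on unit blocks, $\Sigma$ is the sum of the corrections

$$
G(s,s+2^h)-G(s,s+2^{h-1})-G(s+2^{h-1},s+2^h)
$$

over all the blocks of length $2^h$, for $h=1,\dots,L$. There are at most $T2^{-h}$ corrections at level $h$. By Lemma 1(a), they satisfy the hypothesis of Lemma 2 with $\kappa=q$.

Apply Lemma 2 at level $h$ with $v=u+h\le u(1+h)$. Except with probability $4e^{-u}/(e-1)$,

$$
|\Sigma-\mathbb E\Sigma|\le b\sum_{h=1}^L\Bigl[5\sqrt{\tau Tu(1+h)2^{-h}}+2u(1+h)\Bigr]\le30\,b\sqrt{\tau Tu}. \tag{B4}
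$$

Here I used $\sum_{h\ge1}\sqrt{(1+h)2^{-h}}<5$ and $L(L+3)\le\frac52\,2^L$.

Equations (B2)–(B4) hold together except with probability $5e^{-u}=\delta/N$. Adding them, taking a union bound over the nodes and applying Theorem 1 proves Eq. (6). ∎

## Appendix C: Proof of the lower bound for hub identification

The assumption on $T$ implies that $T$ is at most $2c\ln N$ times the larger of $\tau/\varepsilon^2$ and $d/\varepsilon$. I treat the two cases separately. Nodes not used in a construction are isolated fair signs.

**Case 1: $\tau/\varepsilon^2$ is larger.** Take $M=\lfloor N/3\rfloor$ independent modules, each with three nodes:

- $S(t)$ is a fresh fair sign.
- $U(t)\in\{0,1\}$ is redrawn with probability $\gamma$, in which case it equals one with probability $\theta$. Otherwise it keeps its value.
- $R(t)$ is a sign with conditional mean $\beta U(t-1)S(t-1)$.

Set $\beta=1/32$ and $(1-\gamma)^\tau=1/32$, so that $\gamma\le4/\tau$. The out-degrees are at most one.

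The sign $R(t)$ can be generated so that, with probability $1-\beta$, it is a fresh fair sign. Two copies of a module driven by the same randomness then agree at time $\tau$, except with probability $\beta+(1-\gamma)^\tau=1/16$. By Eq. (3) and the independence of the modules, $\rho(\tau)\le1/2$.

We have $\mathrm{OutTE}(R)=0$ and $\mathrm{OutTE}(S)=\theta\phi(\beta)$. Since conditioning reduces entropy,

$$
\mathrm{OutTE}(U)\le H(R(t)\mid S(t-1))-H(R(t)\mid S(t-1),U(t-1))=\theta\phi(\beta)-\phi(\theta\beta).
$$

Give one module $\theta=1/2+\eta$, where $\eta=\varepsilon/\phi(\beta)\le1/2$, and give all the others $\theta=1/2$. Since $\phi(\beta/2)\ge2^{-13}\ge\varepsilon$, the node $S$ of the exceptional module leads every other node by at least $\varepsilon$.

Compare this network with the one in which every $\theta$ is $1/2$. The only random draws whose laws differ are the exceptional $U(-1)$ and its redraws at times $0,\dots,T$. Each contributes at most $4\eta^2$ to the Kullback–Leibler divergence. By data processing, the divergence between the records is at most

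$$
4\eta^2[1+\gamma(T+1)]\le1+32\eta^2T/\tau\le1+C'c\ln N,
$$

where $C'$ is an absolute constant. Fano's inequality bounds the average error over the $M$ choices of exceptional module from below by

$$
1-\frac{1+C'c\ln N+\ln2}{\ln M}.
$$

This exceeds $1/3$ for small $c$ and large $N$.

**Case 2: $d/\varepsilon$ is larger.** Then $d\ge1/\varepsilon\ge6$. Put

$$
d'=6\lfloor\min(d,N/2)/6\rfloor\ge d/4,\qquad s=\lfloor N/30\rfloor,\qquad\beta^2=6\varepsilon/d'.
$$

Take two candidate hubs $X_1,X_2$, and $d'$ receivers divided into six equal groups. Each group has two pools of its own, with $s$ nodes in each. The candidates and pool nodes, which I call inputs, are fresh fair signs at each step.

Fix $h\in\{1,2\}$. Each receiver independently chooses, once and for all, a uniformly random node $A$ from its first pool and $A'$ from its second. Its conditional mean at time $t$ is $\beta X_h(t-1)A(t-1)A'(t-1)$.

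Each row of the transition matrix has divergence at most $d'\beta^2=6\varepsilon$ from the uniform law. By Pinsker's inequality, it lies within total variation $2\sqrt{3\varepsilon}<1/16$ of $\mu$. Equation (3) then gives $\rho(1)\le1/2$.

The OutTE of $X_h$ is the information about a fair sign $X$ in $d'$ independent noisy copies. Let $\Gamma$ be their sum. Using $\phi(x)\ge x^2/2$ and the Cauchy–Schwarz inequality,

$$
\mathrm{OutTE}(X_h)\ge\tfrac12\mathbb E\bigl[(\mathbb E[X\mid\Gamma])^2\bigr]\ge\frac{(\mathbb E[X\Gamma])^2}{2\,\mathbb E\Gamma^2}\ge\frac{d'\beta^2}{2(1+d'\beta^2)}\ge2\varepsilon.
$$

A pool node has at most $d'/6$ children, which are conditionally independent noisy copies of it. Its OutTE is therefore at most $d'\phi(\beta)/6\le\varepsilon$. All remaining nodes have OutTE zero, so $X_h$ leads by at least $\varepsilon$.

Reveal the inputs at time $-1$ as well, which can only help the procedure. Let $\bar P_h$ be the law of the data averaged over the choices of the receivers, and let $P_0$ be the law of independent fair signs.

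The inputs have the same law in both cases. Given the inputs, the trajectories of the receivers are independent, so the divergence is a sum over receivers. For one receiver $R$, the likelihood ratio is

$$
\frac1{s^2}\sum_{A,A'}\ \prod_{t=0}^T\bigl[1+\beta R(t)X_h(t-1)A(t-1)A'(t-1)\bigr].
$$

The products $AA'$ for different pairs are orthogonal. The second moment of this ratio under $P_0$ is therefore $1+[(1+\beta^2)^{T+1}-1]/s^2$. Bounding the divergence by the $\chi^2$ divergence gives

$$
D_{\rm KL}(\bar P_h\,\|\,P_0)\le d'e^{\beta^2(T+1)}/s^2.
$$

Now $\beta^2(T+1)\le96c\ln N\le\frac12\ln N$ for small $c$, so the right side is $O(N^{-1/2})$. Thus the total variation between $\bar P_1$ and $\bar P_2$ tends to zero. Under one of them, any procedure misses the hub with probability at least $1/2-o(1)$, and the same is then true for some fixed choice of the pool nodes. ∎

## Appendix D: Proof of the results on InTE and one-step OutTE

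**The network for part (a).** Put $m=\lfloor\log_2(N/21)\rfloor$. A node $X$ holds three bits, of which $S(t)$ and $S'(t)$ are fresh fair bits. They define an address and a word,

$$
a(t)=(S(t-1),\dots,S(t-m)),\qquad w(t)=(S'(t-1),\dots,S'(t-2m)).
$$

The network produces an answer bit $A_t$ to this query, using four parts.

1. A shift register holds the $5m+1$ previous values of $(S,S')$.

2. Three binary trees of depth $m$ have their nodes at level $l\ge1$ labeled by $v\in\{0,1\}^l$. At time $t+m+l$, node $v$ of the first tree indicates whether $a(t)$ begins with $v$. In the other two trees, it holds the inner product modulo two of $v$ with the first $l$ bits of one half of $w(t)$.

   Each such node needs only its parent in the tree and one bit of the query. That bit is read from the register at time $t+m-1$ and distributed by a binary tree of copy nodes of depth $l$.

3. There is one table node for each $a\in\{0,1\}^m$. At time $t+2m+1$, it equals $A_t$ if $a(t)=a$, and zero otherwise.

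4. A binary tree of OR gates collects the table nodes. Its root $O$ holds $A_t$ at time $t+3m+1$, and the third bit of $X$ copies $O$.

This uses at most $20\cdot2^m+5m+2\le N$ nodes for large $N$. The remaining nodes are isolated fair bits.

In the *null network*, every answer is a fresh fair bit. To define the alternatives, call an address *regular* if it has no period of length at most $m/2$. The fraction of irregular addresses is at most $2^{1-m/2}$, and these still return fresh bits. A regular address $a$ returns

$$
A_t=\sigma_a\cdot w(t)\pmod2,
$$

for a fixed $\sigma_a\in\{0,1\}^{2m}$. Its table node reads one leaf from each of the three trees, so all in-degrees are at most three.

In every such network, the state depends only on the random draws of the last $5m+3$ steps. Hence $\tau\le5m+3$.

**The values to be estimated.** The InTE of $X$ is its entropy rate minus $2\ln2$. In the null network, $X$ is a sequence of independent uniform triples, so its InTE is $\ln2$. In an alternative, the answer bit is determined by the past of $X$ unless the address is irregular. The InTE is then at most $2^{1-m/2}\ln2$.

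Since $X$ copies $O$, the one-step OutTE of $O$ is the entropy of $O(t)$ given all other nodes at time $t$. In the null network this is $\ln2$, because those nodes contain only stream bits and other answers. In an alternative it is at most $2^{1-m/2}\ln2$, because the register still holds the query that $O(t)$ answers.

**Indistinguishability.** Choose the $\sigma_a$ independently and uniformly. The record is the same function, in all these networks, of the two streams, the isolated nodes, and the answers to $T'=T+3m+3$ consecutive queries. For small $c$ and large $N$, we have $T'\le m2^m/3000$.

Two visits to a regular address are more than $m/2$ steps apart. If it is visited more than $m/2$ times, then $n=\lceil m/4\rceil$ of the visits use disjoint bits of $S$. This has probability at most

$$
\binom{T'}{n}2^{-mn}\le\Bigl(\frac{eT'}{n2^m}\Bigr)^n\le256^{-n}\le4^{-m}.
$$

Thus, except with probability $2^{-m}$, no regular address is visited more than $m/2$ times. Condition on such a stream $S$.

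For any nonempty set of times with largest element $t^*$, the sum modulo two of the corresponding words $w(t)$ is uniform on $\{0,1\}^{2m}$. Indeed, its $l$th coordinate contains $S'(t^*-l)$, which appears in no later coordinate. A union bound over the addresses and the subsets of their visits shows that the words presented to each regular address are linearly independent, except with probability

$$
2^m\,2^{m/2}\,2^{-2m}=2^{-m/2}.
$$

The inner products of a uniform $\sigma_a$ with linearly independent words are independent fair bits. On this event the answers therefore have exactly their null distribution. The total variation between the null record and the averaged alternative is at most $2^{-m}+2^{-m/2}$.

Only the leaves of the two inner-product trees can have large out-degree. The probability that any of them has more than $m$ children is at most $2^{m+1}/m!$. Conditioning on the opposite event changes the total variation by $o(1)$ and makes all out-degrees at most $m$.

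An estimate with error at most $(\ln2)/3$ would distinguish the null network from these alternatives. It must therefore fail with probability at least $1/2-o(1)$ on one of the networks, which proves part (a).

**Part (b).** Now let $Y=Z_i$ be the target and $X$ the rest. Let $Q$ be the network with all the fitted rules $\hat p_j$, and define

$$
\widehat{\mathrm{InTE}}_i\equiv\frac1T\bigl[\ell_i(J_i)-\ln Q(Y\mid Z(0))\bigr].
$$

As in Eq. (A2),

$$
T\,\widehat{\mathrm{InTE}}_i-G(0,T)=[\ell_i(J_i)-\ell_i^*]-\ln\frac{Q(Y)}{P(Y)}=-\sum_{j\ne i}[\ell_j(J_j)-\ell_j^*]+\ln\frac{Q(X\mid Y)}{P(X\mid Y)}.
$$

Every bracket is nonnegative. Apply Eq. (A1) with a union bound over the nodes and the at most $K^N$ fitted networks. With probability at least $1-\delta$, the difference is at most $N\lambda$ in absolute value for every $i$.

Divide the record into $n=\lfloor T/B\rfloor$ blocks of length $B=\lceil N/\varepsilon\rceil$ and at most one shorter block. Apply Lemma 1 with $\kappa=q^{N-1}$, and note that $\mathrm{InTE}\le\ln q$. Replacing $G(0,T)$ by the sum over the blocks costs at most $nN\ln q+u$, except with probability $2e^{-u}$. The mean of the sum over the full blocks differs from $T\,\mathrm{InTE}(Z_i)$ by at most $(nN+B)\ln q$.

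On each block, $e^G$ is at most the reciprocal of the conditional probability of the target path. Hence $\mathbb E\,e^G\le q^B$ given the first state. Lemma 1(a) with unit blocks gives $\mathbb E\,e^{-G}\le1$. Lemma 2 with $\kappa=q^B$ therefore controls the full blocks, and Markov's inequality controls the shorter one.

For fixed $q$, with probability $1-O(\delta)$, all the errors are

$$
O\left(\varepsilon+\sqrt{\frac{(\tau+B)u}{T}}+\frac{Bu+N\lambda}{T}\right).
$$

For fixed $k$, $\varepsilon$ and $\delta$, this is $O(\varepsilon)$ once $T$ is a sufficiently large multiple of $(N+\tau)\ln N$. ∎
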